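\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title{Meromorphic Derivatives of Theta Lifts on Grassmannians and a Converse Theorem for Closed Automorphic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

By Bol's identity, a suitable power of the Shimura--Maa\ss\ operator $\delta$ preserves holomorphicity on elliptic modular forms of negative integral weight. Zemel \cite{Ze} carries this phenomenon over to an even lattice $L$ of signature $(2,b_{-})$. We write $n=b_{-}$. Let $f$ be weakly holomorphic of weight $1-\frac{n}{2}-m$, and let $\Phi$ be the weight $m$ theta lift of $(2\pi i)^{-m}\delta^{m}f$ from \cite{Ze2}. Theorem 2.4 of \cite{Ze} says that if $n$ is \emph{even}, then the power $(R_{m}^{(n)})^{n/2}$ of a second order weight raising operator sends $\Phi$ to a meromorphic form of weight $m+n$. Oberdieck and Williams \cite{OW} have since factored $R_{m}^{(n)}$ into vector-valued operators of order 1. Miyazaki \cite{Mi} studies the vector-valued theta kernels used below, and shows that one component of the anti-holomorphic derivative of a vector-valued lift of a harmonic Maa\ss\ form $f$ is the lift of $\xi f$ from \cite{MS}.

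Our first goal is to remove the parity assumption and to find all the meromorphic derivatives of $\Phi$. For every $n\geq2$ and $m\geq1$, a covariant operator of order $m+1$ takes $\Phi$ to a meromorphic vector-valued form $\Omega_{f}$ with simple poles (Theorem \ref{direct}). This form is the lift considered in \cite{Mi}, and its meromorphicity is only a short step beyond that reference. We then prove that if $n\geq3$ and $\Phi$ has a singularity, then $\Omega_{f}$ and the form from \cite{Ze} are the \emph{only} meromorphic forms which covariant differential operators produce from $\Phi$ (Theorem \ref{class}). In particular, the theorem of \cite{Ze} has no scalar-valued analogue in any odd dimension $n\geq3$. The case $n=1$ is treated in \cite{Ze2}, and $m=0$ is the case of Borcherds products \cite{B}.

Our second goal is to determine which meromorphic forms arise in this way. The form $\Omega_{f}$ is \emph{closed}, meaning that it is locally the image of a holomorphic function of weight $-m$ under a Bol operator $\nabla^{m+1}$. In special cases such functions are the prepotentials of \cite{HM}, \cite{AFP}, and \cite{P}. The main result, Theorem \ref{main}, states that for $n\geq3$ \emph{every} closed meromorphic automorphic form, on \emph{any} congruence subgroup, decomposes uniquely as
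\[\Omega_{f}+\nabla^{m+1}\psi,\]
with $f$ weakly holomorphic (for a suitable lattice) and $\psi$ a meromorphic automorphic form of weight $-m$. The lifts $\Omega_{f}$ are exactly the closed forms with simple poles. Nothing is assumed about the location of the poles. For $m=0$ this is false, as the logarithmic derivative of a general rational function shows.

The closest earlier results are the converse theorems for Borcherds products in \cite{Bru}, \cite{Bru2}, and \cite{Me}, and the injectivity of the Funke--Millson lift in \cite{MZ}. They require the lattice to split hyperbolic planes, and the converse theorems assume that the divisor is special. We follow Bruinier in reducing the problem to the injectivity of a lift of cusp forms. The use of cycle integrals to obtain Dirichlet series of symmetric square type appears in \cite{Me}. The arrangement of $K$-types behind Theorem \ref{class} is that of Howe and Tan \cite{HT}.

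\smallskip

The paper has five sections. Section \ref{Closed} introduces closed forms and their residues. Section \ref{Lifts} states the required properties of theta lifts and deduces the three theorems. The auxiliary assertions of these two sections are proved in Sections \ref{ProofsClosed}, \ref{ProofsKernels}, and \ref{ProofsRel}.

\section{Closed Automorphic Forms on Orthogonal Groups \label{Closed}}

In this Section we define the forms and operators in question. The proofs are in Section \ref{ProofsClosed}.

\medskip

Fix an integer $m\geq1$ and a rational quadratic space $V$ of signature $(2,n)$ with $n\geq2$, and write $\mu^{2}=(\mu,\mu)$. Let $P^{+}$ be one component of $\{Z \in V_{\C}\,|\,Z^{2}=0,\ (Z,\overline{Z})>0\}$. The Grassmannian is $\D=P^{+}/\C^{*}=G/K$, where $G$ is the identity component of $SO(V_{\R})$ and $K \cong SO(2) \times SO(n)$. Let $\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p}$ be the complexified Cartan decomposition. A real vector $\lambda$ of negative norm defines the divisor $\D_{\lambda}=\{(\lambda,Z)=0\}$, which is \emph{special} if $\lambda \in V$. For an even lattice $L$ in $V$, let $\Gamma_{L}$ consist of the elements of $G$ which preserve $L$ and act trivially on $L^{*}/L$. A \emph{congruence subgroup} is a subgroup of $G \cap SO(V)$ containing some $\Gamma_{L}$ with finite index.

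A \emph{form of type $(a,b)$} is a function $\phi(Z,\eta)$ of $Z \in P^{+}$ and of an isotropic vector $\eta \in Z^{\perp}/\C Z$, which is homogeneous of degree $-a$ in $Z$ and is a homogeneous polynomial of degree $b$ in $\eta$. Such forms are the sections of a homogeneous holomorphic vector bundle on $\D$ (see \cite{Ma}), and type $(a,0)$ means scalar weight $a$. For $n\geq3$ these bundles come from distinct irreducible representations of $K$. A form is \emph{automorphic} if it is invariant under a congruence subgroup.

In calculations we take $(Z,\overline{Z})=2$ and identify $Z^{\perp}/\C Z$ with $W=\{Z,\overline{Z}\}^{\perp}$. The functions $M\mapsto\phi(MZ,M\eta)$ on $G$ are the \emph{components} of $\phi$, and $\mathfrak{g}$ acts on them by right differentiation. The space $\mathfrak{p}$ is spanned by the elements
\[X_{u}^{+}:\mu\mapsto\tfrac{1}{2}\big[(\mu,\overline{Z})u-(\mu,u)\overline{Z}\big],\qquad X_{u}^{-}:\mu\mapsto\tfrac{1}{2}\big[(\mu,Z)u-(\mu,u)Z\big]\]
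with $u \in W$, and $\phi$ is holomorphic if and only if every $X_{u}^{-}$ annihilates its components. The covariant operators
\[\nabla\phi(Z,\eta)=X_{\eta}^{+}\phi(Z,\eta),\qquad\overline{\nabla}\phi(Z,\eta)=X_{\eta}^{-}\phi(Z,\eta)\]
take type $(a,b)$ to types $(a+1,b+1)$ and $(a-1,b+1)$ respectively.

Real isotropic vectors $z$ and $\zeta$ with $(z,\zeta)=1$ give \emph{tube coordinates} $v\in\{z,\zeta\}^{\perp}_{\C}$ via $Z=v+\zeta-\frac{v^{2}}{2}z$. Let $E$ be the space of restrictions to $P^{+}$ of homogeneous polynomials of degree $m$. It is a non-trivial irreducible representation of $G$.

\begin{lem}
Let $\psi$ be a smooth form of weight $-m$ on a connected open set. $(i)$ In tube coordinates $\nabla^{m+1}\psi$ is the collection of holomorphic directional derivatives $\partial_{\nu}^{m+1}\psi$ with $\nu^{2}=0$. $(ii)$ There is an $N$ such that every holomorphic partial derivative of $\psi$ of order $N$ is obtained from $\nabla^{m+1}\psi$ by an operator of order $N-m-1$ with constant coefficients. $(iii)$ A holomorphic $\psi$ satisfies $\nabla^{m+1}\psi=0$ if and only if $\psi \in E$. \label{Bol}
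\end{lem}

We call a meromorphic form $\Omega$ of type $(1,m+1)$ on a connected open subset of $\D$ \emph{closed} if it equals $\nabla^{m+1}\mathcal{E}$, with $\mathcal{E}$ holomorphic, near some point. We call $\mathcal{E}$ a \emph{primitive} of $\Omega$.

\begin{prop}
Let $\Omega$ be closed. $(i)$ A primitive continues analytically along every path avoiding the poles. $(ii)$ Near a smooth point of the polar divisor, with local equation $t=0$, it has the form $P_{Y}\log t+A$. Here $A$ is meromorphic, and $P_{Y} \in E$ depends only on the irreducible component $Y$ through the point. If the pole is simple then $A$ is holomorphic. $(iii)$ Assume that $n\geq3$, that $\Omega$ is automorphic, and that all the $P_{Y}$ vanish. Then $\Omega=\nabla^{m+1}\psi$ for a unique meromorphic automorphic form $\psi$ of weight $-m$. If in addition all the poles are simple then $\psi=0$. \label{local}
\end{prop}

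The \emph{residue} of $\Omega$ is the cycle $\Res\Omega=\sum_{Y}Y \otimes P_{Y}$ with coefficients in $E$. For automorphic forms it is very restricted.

\begin{prop}
Let $n\geq3$, and let $\Omega$ be closed and invariant under a neat congruence subgroup $\Gamma$. Then $\Res\Omega$ consists of finitely many $\Gamma$-orbits of terms $\D_{\lambda} \otimes c_{\lambda}(\lambda,Z)^{m}$, with $\D_{\lambda}$ special and $c_{\lambda}\in\C$. Its class in $H^{2}(\Gamma\backslash\D,E)$ vanishes. \label{special}
\end{prop}

\section{Meromorphic Images of Theta Lifts \label{Lifts}}

Put $\kappa=m+\frac{n}{2}$, $\tau=x+iy$, and $q=e^{2\pi i\tau}$. On forms of weight $k$ we use $\bR=2i\delta_{k}=2i\partial_{\tau}+\frac{k}{y}$ and $\bL=-2iy^{2}\partial_{\overline{\tau}}$, so that $\bR\bL-\bL\bR=k$. Let $\rho_{L}$ be the Weil representation on $\C[L^{*}/L]$, and let $\mathcal{S}$ be the space of cusp forms of weight $1+\kappa$ for its dual.

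Let $f$ be a harmonic weak Maa\ss\ form of weight $1-\kappa$ and representation $\rho_{L}$ such that $g=\xi f$ lies in $\mathcal{S}$ (see \cite{BF}). Thus $\bL f=y^{1+\kappa}\overline{g}$, and $f$ is weakly holomorphic precisely when $g=0$. For $\mu \in L^{*}$, let $c(\mu)$ be the coefficient of $q^{\mu^{2}/2}e_{\mu+L}$ in the holomorphic part of $f$, and set
\[\dv f=\sum_{\mu \in L^{*},\ \mu^{2}<0}c(\mu)\,\D_{\mu}\otimes(\mu,Z)^{m}.\]
For a primitive $\ell \in L^{*}$, the coefficient of $\D_{\ell}$ is $w(\ell)(\ell,Z)^{m}$, where $w(\ell)=\sum_{d\neq0}d^{m}c(d\ell)$. Define $F_{j}=\bR^{j}f$ for $j\geq0$ and $F_{j}=\bL^{-j}f$ for $j<0$. Induction from $\bR\bL f=0$ gives
\begin{equation}
\bR\bL F_{j}=j(\kappa-j)F_{j}\quad(j\in\mathbb{Z}),\qquad\bL F_{j}=j(\kappa-j)F_{j-1}\quad(j\geq1). \label{sl2}
\end{equation}

Let $\mu_{-}$ be the projection of $\mu$ to $W$, and let $r=|(\mu,Z)|^{2}=\mu^{2}-\mu_{-}^{2}$. Put $p_{a}(\mu)=(\mu,\overline{Z})^{a}$ for $a\geq0$ and $p_{a}(\mu)=(\mu,Z)^{-a}$ for $a\leq0$. For a homogeneous harmonic polynomial $h$ of degree $b$ on $W$ we set
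\[\Theta_{a}[h]=y^{1+|a|}\sum_{\mu \in L^{*}}p_{a}(\mu)h(\mu_{-})q^{-\mu^{2}/2}e^{-2\pi yr}e_{\mu+L}.\]
By Theorem 4.1 of \cite{B}, this function has weight $\frac{n}{2}+b-1-|a|$ and the representation dual to $\rho_{L}$. For $F$ of the opposite weight we define
\[\Phi_{a}[h](F)=\lim_{T\to\infty}\int_{D_{T}}F\cdot\Theta_{a}[h]\frac{dxdy}{y^{2}},\]
where $D_{T}$ is the standard fundamental domain cut at height $T$ and the pairing is bilinear. For $h=(\mu,\eta)^{b}$ we write $\Theta_{a,b}$ and $\Phi_{a,b}(F)$. These $h$ span the harmonic polynomials of degree $b$. Whenever $a+b \equiv m\pmod{2}$ we obtain a $\Gamma_{L}$-invariant form
\[\phi_{a,b}=\Phi_{a,b}(F_{j}),\qquad j=\frac{m+|a|-b}{2},\]
of type $(a,b)$. The lift $\Phi_{L,m,m,0}\big(Z,(2\pi i)^{-m}\delta^{m}f\big)$ of \cite{Ze} and our vector-valued lift are, respectively,
\[\Phi=(-4\pi)^{-m}\phi_{m,0}\qquad\text{and}\qquad\Omega_{f}=2\pi\phi_{1,m+1}.\]
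The next two lemmas are proved in Section \ref{ProofsKernels}.

\begin{lem}
The form $\phi_{a,b}$ is real-analytic outside the divisors $\D_{\mu}$ with $c(\mu)\neq0$, and everywhere if $j<0$. If $j\geq0$, it is unbounded near a general point of $\D_{\ell}$ exactly when $w(\ell)\neq0$. Near any point $Z_{0}$ the difference
\[\Omega_{f}-\sum_{0\neq\mu \in L^{*},\ \mu \perp Z_{0}}c(\mu)\frac{(\mu,\eta)^{m+1}}{(\mu,Z)}\]
is real-analytic. \label{sing}
\end{lem}

\begin{lem}
Let $u \in W$, let $h$ be the harmonic part of $(\mu,u)(\mu,\eta)^{b}$, and put $\beta=\frac{n}{2}+b-1$. For $a\geq1$ the function $X_{u}^{-}\phi_{a,b}$ equals
\begin{equation}
-\Phi_{a-1}[h](\bL F_{j})+\frac{b(\eta,u)}{16\pi\beta}(m+2-a-b)(m+n+a+b-2)\phi_{a-1,b-1}, \label{inward}
\end{equation}
and for $a\leq0$ it equals
\begin{equation}
-2\pi\Phi_{a-1}[h](F_{j})+\frac{b(\eta,u)}{2\beta}\Phi_{a-1,b-1}(\bR F_{j}). \label{outward}
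\end{equation}
The second summands are omitted if $b=0$. The same formulae give $X_{u}^{+}\phi_{-a,b}$ once the subscript $a-1$ is replaced by $1-a$. \label{trans}
\end{lem}

The case $u=\eta$ of Equation \eqref{inward} corresponds to Proposition 2.3 and Theorem 5.1 of \cite{Mi}. We can now give a version of Theorem 2.4 of \cite{Ze} with no parity condition.

\begin{thm}
Let $n\geq2$ and let $f$ be weakly holomorphic. Then
\[\nabla\overline{\nabla}^{m}\Phi=-\frac{m!\,\Gamma(m+\frac{n}{2})}{(4\pi)^{m}\Gamma(\frac{n}{2})}\,\Omega_{f},\]
and $\Omega_{f}$ is a closed meromorphic automorphic form. Its poles are simple, they lie along the $\D_{\ell}$ with $w(\ell)\neq0$, and $\Res\Omega_{f}=\frac{1}{m!}\dv f$. \label{direct}
\end{thm}

\begin{proof}
For $(a,b)=(1,m+1)$ we have $j=0$, and both summands in Equation \eqref{inward} vanish. Hence $\Omega_{f}$ is holomorphic outside the special divisors. This is the only use of the assumption $\bL f=0$. Lemma \ref{sing} then shows that $\Omega_{f}$ is meromorphic with the stated poles.

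Put $C=\prod_{j=1}^{m}j(\kappa-j)=m!\,\Gamma(\kappa)/\Gamma(\frac{n}{2})$. Lemma \ref{trans} with $u=\eta$ and Equation \eqref{sl2} give
\[\overline{\nabla}^{m}\phi_{m,0}=\nabla^{m}\phi_{-m,0}=(-1)^{m}C\phi_{0,m},\qquad\nabla\phi_{0,m}=-\Omega_{f}.\]
This proves the formula, and shows that $\Omega_{f}=\nabla^{m+1}\Psi$ for a multiple $\Psi$ of $\phi_{-m,0}$. Expand $\Psi$ at a general point $v_{0}$ in powers of $v-v_{0}$ and $\overline{v-v_{0}}$, and let $\mathcal{E}$ be the sum of the terms free of $\overline{v-v_{0}}$. Since $\Omega_{f}$ is holomorphic there, Lemma \ref{Bol}$(i)$ gives $\nabla^{m+1}\mathcal{E}=\Omega_{f}$. Thus $\Omega_{f}$ is closed.

In tube coordinates $t=(\ell,Z)$ is affine on isotropic lines, so that $\partial_{\nu}^{m+1}(t^{m}\log t)=m!(\partial_{\nu}t)^{m+1}/t$. By Lemma \ref{sing}, the closed form $\Omega_{f}-\frac{w(\ell)}{m!}\nabla^{m+1}(t^{m}\log t)$ is bounded, hence holomorphic, near a general point of $\D_{\ell}$. Its primitives are single-valued there by Proposition \ref{local}$(i)$, which gives the residue.
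\end{proof}

In the next statement, a \emph{covariant derivative} of $\Phi$ is its image under any $G$-equivariant linear differential operator with values in the bundle of an irreducible representation of $K$.

\begin{thm}
Let $n\geq3$, and let $f$ be a harmonic weak Maa\ss\ form as above whose lift $\Phi$ has a singularity, i.e., $\dv f\neq0$. Then a meromorphic covariant derivative of $\Phi$ is a constant multiple either of $\Omega_{f}$ or, if $n$ is even, of $(R_{m}^{(n)})^{n/2}\Phi$. In particular, for odd $n$ no non-zero scalar-valued covariant derivative of $\Phi$ is meromorphic. \label{class}
\end{thm}

\begin{proof}
Let $\mathcal{M}$ be the span of the components of all the $\phi_{a,b}$. It is stable under $\mathfrak{g}$ by Lemma \ref{trans} and Equation \eqref{sl2}, and it contains each $K$-type at most once. Hence a non-zero covariant derivative of $\Phi$ is a multiple of some $\phi_{a,b}\neq0$. If it is meromorphic then both summands in Equation \eqref{inward} or \eqref{outward} vanish for all $u$ and $\eta$, since they lie in different $K$-types.

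Assume first that $j<0$, so that $b\geq|a|+m+2$. If $a\geq1$ we get $\phi_{a-1,b-1}=0$, whereas $\nabla\phi_{a-1,b-1}=-2\pi\phi_{a,b}$. If $a\leq0$ we get $\phi_{a-1,b+1}=0$, whereas the second summand of $X_{u}^{+}\phi_{a-1,b+1}$ is a non-zero multiple of $(\eta,u)\phi_{a,b}$. Both cases are impossible.

Therefore $j\geq0$. By Lemma \ref{sing}, none of our lifts with a non-negative index $j$ vanishes. This excludes $a\leq0$, because $\phi_{a-1,b+1}$ then has the same index $j$. For $a\geq1$, the first summand in Equation \eqref{inward} forces $j=0$ or $j=\kappa$, and the second forces $b=0$ or $a+b=m+2$. If $j=0$ then $b=a+m$, whence $(a,b)=(1,m+1)$. If $j=\kappa$ then $n$ is even and $a=b+m+n$, whence $(a,b)=(m+n,0)$. Finally, $\phi_{m+n,0}$ is a non-zero multiple of $(R_{m}^{(n)})^{n/2}\Phi$ by the proof of Theorem 2.4 of \cite{Ze}.
\end{proof}

Conversely, for even $n$ we have $\bL F_{\kappa}=0$, so Equation \eqref{inward} shows that $\phi_{m+n,0}$ is indeed holomorphic outside the special divisors, as asserted in \cite{Ze}.

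\medskip

We now turn to the image of the map $f\mapsto\Omega_{f}$. Let $\mathcal{I}$ be the set of pairs $\iota=(\gamma,t)$ with $\gamma \in L^{*}/L$, $t>0$, and $t+\frac{\gamma^{2}}{2}\in\mathbb{Z}$. Write $d\iota=(d\gamma,d^{2}t)$, and $[\mu]=(\mu+L,-\frac{\mu^{2}}{2})$ for $\mu \in L^{*}$ of negative norm. The \emph{Heegner cycles} of $L$ are
\[H(\iota)=\sum_{[\mu]=\iota}\D_{\mu}\otimes(\mu,Z)^{m}.\]
We call $L$ \emph{admissible} if for every prime $p$ either $L \subseteq pL^{*}$ or $L\otimes\mathbb{Z}_{p}$ splits a unimodular hyperbolic plane. For any $L$, the lattice $NL$ is admissible when $2|L^{*}/L|$ divides $N$. The following two assertions are proved in Section \ref{ProofsRel}.

\begin{lem}
Let $n\geq3$. A cycle consisting of finitely many orbits, under a congruence subgroup $\Gamma$, of terms $\D_{\lambda} \otimes c_{\lambda}(\lambda,Z)^{m}$ with $\lambda \in V$ is a finite linear combination of Heegner cycles of some admissible lattice. If $\Gamma=\Gamma_{L}$ and $L$ splits two unimodular hyperbolic planes, then $L$ is such a lattice. \label{orbits}
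\end{lem}

\begin{prop}
Let $n\geq3$, let $L$ be admissible, and let $\Gamma\subseteq\Gamma_{L}$ be a neat congruence subgroup. A finite linear combination of Heegner cycles of $L$ whose class in $H^{2}(\Gamma\backslash\D,E)$ vanishes equals $\dv f$, for some weakly holomorphic $f$ of weight $1-\kappa$ and representation $\rho_{L}$. \label{rel}
\end{prop}

\begin{thm}
Let $n\geq3$ and $m\geq1$, and let $\Omega$ be any closed meromorphic automorphic form of type $(1,m+1)$.

$(i)$ There are an even lattice $L$ in $V$, a weakly holomorphic form $f$ of weight $1-\frac{n}{2}-m$ and representation $\rho_{L}$, and a meromorphic automorphic form $\psi$ of weight $-m$, such that
\[\Omega=\Omega_{f}+\nabla^{m+1}\psi.\]

$(ii)$ The forms $\Omega_{f}$ and $\psi$ are determined by $\Omega$, and $\psi=0$ if and only if all the poles of $\Omega$ are simple.

$(iii)$ If $L$ splits two unimodular hyperbolic planes, then $f\mapsto\Omega_{f}$ is an isomorphism from the weakly holomorphic forms of this weight for $\rho_{L}$ onto the $\Gamma_{L}$-invariant closed forms with at most simple poles. \label{main}
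\end{thm}

\begin{proof}
By Proposition \ref{special} and Lemma \ref{orbits}, $\Res\Omega$ is a combination of Heegner cycles of an admissible lattice $L$. Choose a neat congruence subgroup of $\Gamma_{L}$ fixing $\Omega$. Propositions \ref{special} and \ref{rel} then give $f$ with $\dv f=m!\Res\Omega$. By Theorem \ref{direct} the closed form $\Omega-\Omega_{f}$ has no residue, and Proposition \ref{local}$(iii)$ yields $\psi$. This proves $(i)$. The same proposition gives $\psi=0$ when the poles are simple, and the converse is part of Theorem \ref{direct}. Given two decompositions, the difference of the two lifts has simple poles and no residue. It therefore vanishes, and $(ii)$ follows.

In the situation of $(iii)$, Lemma \ref{orbits} allows us to use the given $L$, so the map is surjective. A non-zero $f$ has negative weight, hence a non-zero coefficient of some $q^{-t}e_{\gamma}$ with $t>0$. Take $t$ maximal. Using a hyperbolic plane we find a primitive $\ell$ with $[\ell]=(\gamma,t)$. As $c(-\ell)=(-1)^{m}c(\ell)$, we have $w(\ell)=2c(\ell)\neq0$, so that $\Omega_{f}\neq0$.
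\end{proof}

Harmonic weak Maa\ss\ forms give no further meromorphic forms $\Omega_{f}$. Indeed, if $\Omega_{f}$ is meromorphic then the proof of Theorem \ref{direct} shows that it is closed with simple poles. By Theorem \ref{main} it is then also the lift of a weakly holomorphic form, possibly for another lattice.

As an example in odd dimension, let $L$ be the sum of two hyperbolic planes and $\langle-2\rangle$, let $m=2$, and let $f$ correspond to the weak Jacobi form of weight $-2$ and index 1. Then $\Omega_{f}$ is a Siegel modular form for $Sp_{4}(\mathbb{Z})$ of weight $\mathrm{Sym}^{6}\otimes\det^{-2}$, with simple poles along the zeros of $\chi_{10}$. The holomorphic forms of weight $\mathrm{Sym}^{6}\otimes\det^{8}$ are spanned by $\chi_{6,8}$. Hence $\Omega_{f}$ is a non-zero multiple of $\chi_{6,8}/\chi_{10}$, the form attached in \cite{CFG} to the universal binary sextic.

\section{Proofs of the Properties of Closed Forms \label{ProofsClosed}}

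\begin{proof}[Proof of Lemma \ref{Bol}]
For $\eta \in W$ the element $X_{\eta}^{+}$ sends $Z$ to $\eta$ and annihilates $\eta$ and $\overline{Z}$. Hence
\[\nabla^{m+1}\psi(Z,\eta)=\partial_{s}^{m+1}\psi(Z+s\eta)\big|_{s=0}.\]
Adding $cZ$ to $\eta$ replaces $\chi(s)=\psi(Z+s\eta)$ by $(1+cs)^{m}\chi\big(\frac{s}{1+cs}\big)$. This does not change the Taylor coefficient of $s^{m+1}$, so the formula holds for every representative of $\eta$. For the representative orthogonal to $z$, the line $Z+s\eta$ is $v+s\nu$ with $\nu^{2}=0$. This proves $(i)$.

Isotropic vectors span $\{z,\zeta\}_{\C}^{\perp}$, so the symbols of the operators $\partial_{\nu}^{m+1}$ have no common zero except 0. By the Nullstellensatz their ideal contains all monomials of some degree $N$, which is $(ii)$.

By $(ii)$, a holomorphic solution of $\nabla^{m+1}\psi=0$ is a polynomial in every system of tube coordinates. It thus extends to a section of $\mathcal{O}(m)$ on each chart $(Z,z)\neq0$ of the projective quadric. These charts cover the quadric, so $\psi \in E$. The converse is clear from the displayed formula.
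\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
By Lemma \ref{Bol}$(ii)$, all the derivatives of order $N$ of a primitive $\mathcal{E}$ continue along any path avoiding the poles. Integrating them gives $(i)$. By Lemma \ref{Bol}$(iii)$ the monodromy of $\mathcal{E}$ is a homomorphism from the fundamental group of the complement of the poles to $E$. Let $2\pi iP_{Y}$ be its value on a small loop around $Y$.

After a linear change of the coordinates we may take $t=v_{1}-\chi(v_{2},\ldots,v_{n})$. The function $A=\mathcal{E}-P_{Y}\log t$ is single-valued, so it has a Laurent expansion in $t$. If the pole of $\Omega$ has order $l$, then $\partial_{t}^{N}\mathcal{E}$ has a pole of order at most $l+N-m-1$. Since $\partial_{t}^{N}P_{Y}=0$, the function $\partial_{t}^{N}(P_{Y}\log t)$ is meromorphic with a pole of order at most $N$. Hence $t^{-s}$ with $s>0$ can occur in $A$ only if $s \leq l-m-1$. This proves $(ii)$.

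As $\D$ is simply connected, conjugates of the small loops generate the fundamental group. In case $(iii)$ the primitive is therefore single-valued. It is meromorphic outside a set of codimension 2, hence on $\D$, and it is holomorphic if the poles are simple. Let $\Gamma$ be a congruence subgroup fixing $\Omega$. The differences between $\mathcal{E}$ and its translates form a cocycle of $\Gamma$ with values in $E$. Since $G$ is simple of real rank 2, we have $H^{1}(\Gamma,E)=0$ (Chapter IX of \cite{Mar}). Adding an element of $E$ thus makes $\mathcal{E}$ invariant. The result is unique, because by Borel density no congruence subgroup fixes a non-zero element of $E$. Finally, holomorphic automorphic forms of negative weight vanish for $n\geq3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{special}]
Let $\Sigma$ be the image of the polar divisor in $X=\Gamma\backslash\D$. It has pure dimension $n-1\geq2$, while the Baily--Borel boundary has dimension at most 1. By the theorems of Remmert--Stein and Chow, $\Sigma$ is algebraic. In particular it has finitely many components.

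Assume that $P_{Y}\neq0$, and let $Y'$ be the smooth locus of the image of $Y$. The monodromy group of $Y'$ stabilizes $Y$ and hence fixes $P_{Y}$, so it is not Zariski dense in $SO(V)$. It is infinite, since otherwise a finite cover of $Y'$ would have a non-constant holomorphic map to the bounded domain $\D$. By the theorem of Deligne and Andr\'e \cite{A}, the connected algebraic monodromy group of a polarized integral variation of Hodge structure on a smooth algebraic variety is normal in its generic Mumford--Tate group. We apply this to the weight 0 variation $V$ on $Y'$. As $SO(V)$ is almost simple, the generic Mumford--Tate group is a proper subgroup. Thus $Y'$ lies in a proper Shimura subvariety, in which it is dense for dimension reasons. It follows that $Y$ is totally geodesic, and that its stabilizer $\Gamma_{Y}$ acts on it with finite covolume.

The tangent hyperplane $T \subseteq W$ of $Y$ is then stable under the curvature triple product
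\[(u_{1},\overline{u_{2}})u_{3}+(u_{3},\overline{u_{2}})u_{1}-(u_{1},u_{3})\overline{u_{2}}.\]
Since $n-1>\frac{n}{2}$, there are $u_{1},u_{3} \in T$ with $(u_{1},u_{3})\neq0$. Hence $\overline{T}=T$, and $Y=\D_{\lambda}$ for a real $\lambda$. The neat group $\Gamma_{Y}$ is a lattice in $SO(\lambda^{\perp})$, and is Zariski dense there by Borel's theorem. Its fixed line $\R\lambda$ is therefore rational. Moreover, $P_{Y}$ is invariant under $SO(\lambda^{\perp})$, so it is a multiple of $(\lambda,Z)^{m}$.

The local primitives of $\Omega$ form a torsor under the local system $E$ on $X\setminus\Sigma$. In the exact sequence
\[H^{1}(X\setminus\Sigma,E) \to H^{2}_{\Sigma}(X,E) \to H^{2}(X,E)\]
the class of this torsor maps to $\pm2\pi i\Res\Omega$. This gives the last assertion.
\end{proof}

\section{Singularities and Derivatives of Theta Lifts---Proofs \label{ProofsKernels}}

\begin{proof}[Proof of Lemma \ref{sing}]
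We follow Section 6 of \cite{B}. The region $y\leq1$ contributes a real-analytic function. So do the derivatives of the non-holomorphic part of $f$, which decay exponentially. This settles the case $j<0$. For $j\geq0$, integration over $x$ leaves
\[\sum_{\mu \in L^{*}}c(\mu)p_{a}(\mu)(\mu,\eta)^{b}\sum_{l=0}^{j}A_{l}(-2\pi\mu^{2})^{j-l}\int_{1}^{\infty}y^{|a|-l-1}e^{-2\pi yr}dy,\]
with constants $A_{l}$ and $A_{0}=1$. The vector $\mu=0$ contributes only if $a=b=0$ and $l=j=\frac{m}{2}\geq1$, and then its integral converges. The coefficients $c(\mu)$ grow subexponentially in $\mu^{2}$ and vanish for $\mu^{2}\ll0$. Hence the terms with $(\mu,Z_{0})\neq0$ converge uniformly on a complex neighborhood of $Z_{0}$, and only finitely many other terms are non-zero.

Up to an entire function of $r$, the integral $\int_{1}^{\infty}y^{s-1}e^{-2\pi yr}dy$ equals $(s-1)!(2\pi r)^{-s}$ for an integer $s\geq1$, and $-\frac{(-2\pi r)^{-s}}{(-s)!}\log r$ for $s\leq0$. With $a=1$ and $j=0$ this gives the assertion about $\Omega_{f}$. In general, replacing $\mu$ by $d\mu$ multiplies each singular term by $d^{2j+b-|a|}=d^{m}$, up to an analytic function. The singular part along $\D_{\ell}$ is thus $w(\ell)p_{a}(\ell)(\ell,\eta)^{b}$ times a function of $r=|(\ell,Z)|^{2}$, which is asymptotic to a non-zero multiple of $r^{-|a|}$ (of $\log r$ if $a=0$). As $|p_{a}(\ell)|=r^{|a|/2}$, the lemma follows.
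\end{proof}

\begin{proof}[Proof of Lemma \ref{trans}]
The element $X_{u}^{-}$ annihilates $Z$, sends $\overline{Z}$ to $u$, and sends $\eta$ to $-\frac{1}{2}(\eta,u)Z$. Put $B=\frac{b(\eta,u)}{2\beta}$, or $B=0$ if $b=0$, and $h'=(\mu,\eta)^{b-1}$. Applying the Laplacian of $W$ shows that
\[(\mu,u)(\mu,\eta)^{b}=h+B\mu_{-}^{2}h'.\]
We work term by term and omit the factor $q^{-\mu^{2}/2}e^{-2\pi yr}$. Then $\bL$ acts as $y^{2}(\partial_{y}-2\pi r)$, and $\bR$ multiplies the term of $\Theta_{a-1,b-1}$ by $2\pi\mu_{-}^{2}+\frac{\beta}{y}$.

For $a\geq1$ the term of $X_{u}^{-}\Theta_{a,b}$ is
\[y^{1+a}p_{a-1}\big[(h+B\mu_{-}^{2}h')(a-2\pi yr)-B\beta rh'\big],\]
while that of $\bL\bR\Theta_{a-1,b-1}$ is
\[y^{a}p_{a-1}h'\big[2\pi y\mu_{-}^{2}(a-2\pi yr)-2\pi y\beta r+\beta(a-1)\big].\]
Therefore
\[X_{u}^{-}\Theta_{a,b}=\bL\Theta_{a-1}[h]+\frac{B}{2\pi}\big(\bL\bR-\beta(a-1)\big)\Theta_{a-1,b-1}.\]
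For $a\leq0$ the term of $X_{u}^{-}\Theta_{a,b}$ is $-y^{2-a}p_{a-1}\big[2\pi(h+B\mu_{-}^{2}h')+\frac{B\beta}{y}h'\big]$, so that
\[X_{u}^{-}\Theta_{a,b}=-2\pi\Theta_{a-1}[h]-B\bR\Theta_{a-1,b-1}.\]

By Stokes' theorem each of $\bL$ and $\bR$ may be moved to $F_{j}$ with a change of sign. Outside the singular divisors the boundary terms at height $T$ decay exponentially, except for those with $\mu=0$. These occur only for $(a,b)=(1,1)$, where they are $O(T^{-j})$ with $j=\frac{m}{2}>0$. This gives Equation \eqref{outward}. Equation \eqref{inward} follows from Equation \eqref{sl2} and the identity
\[4j(\kappa-j)-4\beta(a-1)=\kappa^{2}-(a-1+\beta)^{2}=(m+2-a-b)(m+n+a+b-2).\]
Interchanging $Z$ and $\overline{Z}$ gives the formulae for $X_{u}^{+}$.
\end{proof}

\section{Relations between Heegner Cycles---Proofs \label{ProofsRel}}

Throughout this Section $n\geq3$.

\begin{proof}[Proof of Lemma \ref{orbits}]
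Take an even lattice $L$ which is stable under $\Gamma$. After rescaling the vectors $\lambda$, it suffices to treat the cycle $\sum_{\mu\in\Gamma\lambda}\D_{\mu}\otimes(\mu,Z)^{m}$ with $\lambda \in L$. Choose a compact open subgroup $\mathcal{K}$ of $\Spin(V)(\A_{f})$ whose rational points map into $\Gamma$. The orbit $\mathcal{K}\lambda$ is open in the finite adelic points of the quadric $\mu^{2}=\lambda^{2}$. For every sufficiently divisible $N$ it thus contains the set $O=\{\mu\in\lambda+NL\,|\,\mu^{2}=\lambda^{2}\}$.

Let $\mu=k\lambda \in O$ with $k\in\mathcal{K}$. By Witt's theorem and the surjectivity of the spinor norm of $\lambda^{\perp}$, we also have $\mu=M\lambda$ with $M\in\Spin(V)(\Q)$. Strong approximation for $\Spin(\lambda^{\perp})$ gives $M^{-1}k=M'k'$, where $M'$ is rational, $k'\in\mathcal{K}$, and both fix $\lambda$. Then $MM'$ is a rational point of $\mathcal{K}$ taking $\lambda$ to $\mu$, so that $O\subseteq\Gamma\lambda$. Hence $\Gamma\lambda$ is a finite disjoint union of $\Gamma$-translates of $O$, each of which defines a Heegner cycle of $NL$. For sufficiently divisible $N$ this lattice is admissible.

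If $L$ splits two hyperbolic planes, Eichler's criterion (see \cite{GHS}) says that the primitive $\ell \in L^{*}$ with $[\ell]=\iota$ form one $\Gamma_{L}$-orbit. Let $H'(\iota)$ be the cycle of this orbit. Since $H(\iota')=\sum_{d\geq1,\ d\iota=\iota'}d^{m}H'(\iota)$, induction on $t$ expresses the cycles $H'(\iota)$ by Heegner cycles.
\end{proof}

Write $g=\sum c_{g}(\gamma,t)q^{t}e_{\gamma}$ for $g\in\mathcal{S}$. For fixed $t\in\Q_{>0}$ and $\varepsilon>0$ we have
\begin{equation}
c_{g}(\gamma,d^{2}t)=O(d^{\kappa+\varepsilon})\qquad(d\in\N). \label{Del}
\end{equation}
In integral weight this is Deligne's bound. In half-integral weight, which is at least $\frac{7}{2}$ here, it follows by M\"obius inversion from Deligne's bound for the Shimura lifts of the components of $g$, which are cusp forms \cite{Ni}.

Every $g$ equals $\xi f$ for some $f$ by \cite{BF}. We put
\[\Lambda(g)=\phi_{0,m+2}=\Phi_{0,m+2}(y^{1+\kappa}\overline{g}).\]
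Since $\bR F_{-1}=0$, Lemma \ref{trans} shows that the components of the $\phi_{a,b}$ with $j<0$ span a $\mathfrak{g}$-module. The module $\mathcal{N}$ generated by $\Lambda(g)$ therefore contains only $K$-types with $b \geq m+2$, each at most once.

We recall the theta form of Funke and Millson \cite{FM}, whose quadratic form is the negative of ours. Let $\Delta$ be the Laplacian of the bilinear form on $W$. For any homogeneous polynomial $p$ on $W$, define $\Theta_{0}[p]$ by putting $e^{\Delta/8\pi y}p$ in place of $h$. Let $u_{s}$ be a real orthogonal basis of $W$ with $u_{s}^{2}=-1$ and coordinates $\mu_{s}$, and let $\omega_{s,1},\omega_{s,2}$ be the corresponding basis of $\mathfrak{p}^{*} \cong W\otimes\C^{2}$. Their form $\theta$ is a non-zero multiple of the projection to $E$ of
\[\sum\Theta_{0}[\mu_{s}\mu_{s'}\mu_{s_{1}}\cdots\mu_{s_{m}}]\ \omega_{s,1}\wedge\omega_{s',2} \otimes u_{s_{1}}\otimes\cdots\otimes u_{s_{m}}.\]
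By Theorem 1.1 of \cite{FM}, it is a closed $E$-valued 2-form on $X=\Gamma\backslash\D$, and
\begin{equation}
[\theta]=\sum_{(\gamma,t)\in\mathcal{I}}[H(\gamma,t)]q^{t}e_{\gamma}\in\mathcal{S} \otimes H^{2}(X,E). \label{FMeq}
\end{equation}
Let $\omega_{g}$ be the Petersson product of $\theta$ with $g$.

\begin{lem}
If the class of $\omega_{g}$ in $H^{2}(X,E)$ vanishes then $\Lambda(g)=0$. \label{harm}
\end{lem}

\begin{proof}
For $p$ of degree $d$ we have
\[e^{s\Delta}(\mu_{-}^{2}p)=\big(\mu_{-}^{2}+s(4d+2n)-4s^{2}\Delta\big)e^{s\Delta}p,\]
which for $s=\frac{1}{8\pi y}$ means that $2\pi\Theta_{0}[\mu_{-}^{2}p]=\bR\Theta_{0}[p]$. The right hand side is orthogonal to $g$, so only the harmonic parts of the polynomials in $\theta$ contribute to $\omega_{g}$. Hence the components of $\omega_{g}$ are combinations of those of $\Lambda(g)$. Conversely, contracting all the indices with $\eta$ recovers $\Lambda(g)$ from $\omega_{g}$. As $\mathfrak{p} \otimes E$ involves only tensors of degree at most $m+1$ on $W$, the $(\mathfrak{g},K)$-complex of $\mathcal{N} \otimes E$ has no non-zero 1-cochains. In particular $d^{*}\omega_{g}=0$, and $\omega_{g}$ is harmonic.

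Next we show that $\Lambda(g)$ is square-integrable (compare \cite{MS}). If $V$ has Witt index 2, then a Siegel set has torus coordinates $a_{1} \gg a_{2}\gg1$ and measure $a_{1}^{-n}a_{2}^{2-n}\frac{da_{1}da_{2}}{a_{1}a_{2}}$. Estimating the theta series termwise gives $\Theta_{0,m+2} \ll ya_{1}a_{2}$ on the fundamental domain, so that $\Lambda(g) \ll a_{1}a_{2}$. This suffices for $n\geq4$. For Witt index 1 the measure is $a_{1}^{-n}\frac{da_{1}}{a_{1}}$ and the bound is $a_{1}$, which suffices as well.

There remains the split case with $n=3$, where we may assume that $\Lambda(g)\neq0$. By multiplicity one $\mathcal{N}$ has an infinitesimal character. The cocycle $\omega_{g}$ is not a coboundary, so by Wigner's lemma \cite{BW} this character is that of $E$, namely $(m+\frac{3}{2},\frac{1}{2})$. Since $\Lambda(g) \ll a_{1}a_{2} \ll a_{1}^{3/2}a_{2}^{1/2}$, the normalized exponents of $\Lambda(g)$ along the maximal parabolic subgroups have non-positive real part. They are pairings of Weyl conjugates of $(m+\frac{3}{2},\frac{1}{2})$ with $(1,0)$ or $(1,1)$, hence real and non-zero. They are thus negative, and Langlands' criterion (I.4.11 of \cite{MW}) gives square-integrability.

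By \cite{Lo} and \cite{SS}, the $L^{2}$-cohomology of $X$ with coefficients in $E$ is the intersection cohomology of the Baily--Borel compactification. The latter injects into $H^{*}(X,E)$ in degrees up to the complex codimension of the boundary, which is at least $n-1\geq2$. The square-integrable harmonic form $\omega_{g}$ thus has trivial $L^{2}$-class. Since $X$ is complete, $\omega_{g}=0$.
\end{proof}

\begin{lem}
Assume that $\Lambda(g)=0$, and let $\ell \in L^{*}$ be primitive of negative norm. If $n=3$, assume also that the determinant of $\ell^{\perp}$ is not a square. Then
\[\sum_{d\geq1}d^{-m-n}c_{g}(d[\ell])=0.\] \label{period}
\end{lem}

\begin{proof}
Let $U=\ell^{\perp}$, and let $G_{\ell}$ be the stabilizer of $\ell$ in $G$. Choose $Z\perp\ell$ and $\eta$ with $(\ell,\eta)\neq0$. Let $I(\tau)$ be the mean of $\Theta_{0,m+2}(\tau,MZ,M\eta)$ over $M\in(\Gamma \cap G_{\ell}) \backslash G_{\ell}$. The dimension of $U$ exceeds its Witt index by more than 2, so $I$ converges and has moderate growth by Weil's criterion \cite{W}. It is orthogonal to $g$ because $\Lambda(g)=0$.

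Each component of $\Theta_{0,m+2}$ is a finite sum of products of a theta function of $\Q\ell$ with the theta function of a Schwartz function $\varphi$ on $U(\A)$. By strong approximation, the mean of the latter is its mean $I(\varphi)$ over $\Spin(U)(\Q)\backslash\Spin(U)(\A)$. A Fourier coefficient of $I(\varphi)$ of non-zero index is an integral against an invariant measure on an adelic quadric in $U$. This quadric is a single orbit of $\Spin(U)(\A)$, since its real points are connected and $p$-adic spinor norms are surjective in dimension at least 3. The measure is therefore invariant under $O(U)(\A)$. Hence $I(\varphi)$ and the mean over $O(U)(\Q) \backslash O(U)(\A)$ differ by an automorphic function on the metaplectic group with no Fourier coefficients of non-zero index, that is, by a constant. Such constants contribute only unary theta functions to $I$. These are orthogonal to $g$, having a different Casimir eigenvalue.

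By the Siegel--Weil formula (\cite{W} for $n\geq4$, \cite{KR} for $n=3$), the mean over $O(U)$ is the Eisenstein series formed from the term of the zero vector of $U$. For $n=3$ this series is defined by analytic continuation. The theta functions of $\Q\ell$ are automorphic and may be moved inside the series. Up to the unary theta functions, $I$ is thus the value at $s=0$ of the Poincar\'e series formed from $y^{s}$ times the terms of $\Theta_{0,m+2}$ with $\mu\in\mathbb{Z}\ell$. Unfolding its product with $g$ gives a non-zero constant times
\[\Gamma(1+\kappa+s)\sum_{d\neq0}\overline{c_{g}(d[\ell])}\,(d\ell,\eta)^{m+2}(-2\pi d^{2}\ell^{2})^{-1-\kappa-s}.\]
By Equation \eqref{Del} this sum converges absolutely near $s=0$. Since $c_{g}(-\iota)=(-1)^{m}c_{g}(\iota)$ and $m-2\kappa=-m-n$, the lemma follows.
\end{proof}

Now let $L$ be admissible. Let $S$ be the finite set of primes with $L \subseteq pL^{*}$, and let $\N_{S}$ be the set of positive integers all of whose prime factors lie in $S$. Call $\mu \in L^{*}$ \emph{$S$-primitive} if $\mu \notin pL^{*}$ for all $p \in S$. This condition depends only on $\mu+L$. Let $\mathcal{P}\subseteq\mathcal{I}$ be the set of indices $[\mu]$ of $S$-primitive vectors. Every non-zero vector is uniquely an $\N_{S}$-multiple of an $S$-primitive one, so that
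\begin{equation}
H(\iota')=\sum_{d\in\N_{S},\ \iota\in\mathcal{P},\ d\iota=\iota'}d^{m}H(\iota)\qquad(\iota'\in\mathcal{I}). \label{obvious}
\end{equation}
Let $\mathcal{S}_{0}\subseteq\mathcal{S}$ consist of those $g$ which satisfy these relations with $c_{g}$ in place of $H$.

\begin{lem}
If $g\in\mathcal{S}_{0}$ and $\Lambda(g)=0$ then $g=0$. \label{inj}
\end{lem}

\begin{proof}
For $p \notin S$, the hyperbolic plane shows that every index is represented by a primitive vector of $L^{*}\otimes\mathbb{Z}_{p}$. By strong approximation for indefinite quadrics in at least four variables, each $\iota=(\gamma,t)\in\mathcal{P}$ is then $[\ell]$ for a primitive $\ell \in L^{*}$. Lemma \ref{period} applies to it, unless $n=3$ and $t$ lies in one exceptional square class. We exclude this class for the moment. The set $\mathcal{P}$ is stable under multiplication by integers prime to $S$. M\"obius inversion over these integers, which Equation \eqref{Del} justifies, gives
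\begin{equation}
\sum_{d\in\N_{S}}d^{-m-n}c_{g}(d\iota)=0\qquad(\iota\in\mathcal{P}). \label{dual}
\end{equation}

Equations \eqref{obvious} and \eqref{dual} are adjoint to one another, but the normalized coefficients need not be square-summable. We therefore insert a small weight, in the manner of Combes and Thomas \cite{CT}. Let $\mathcal{I}_{0}$ be the set of indices whose $t$ lies in a fixed coset of the group generated by the $p^{2}$ with $p \in S$, and put $\mathcal{P}_{0}=\mathcal{P}\cap\mathcal{I}_{0}$. For real $\sigma$ define $B_{\sigma}:l^{2}(\mathcal{P}_{0}) \to l^{2}(\mathcal{I}_{0})$ by
\[(B_{\sigma}\alpha)(\iota')=\sum_{d\in\N_{S},\ \iota\in\mathcal{P}_{0},\ d\iota=\iota'}d^{-\frac{n}{2}-\sigma}\alpha(\iota).\]
The fibers of $\iota \mapsto d\iota$ have at most $|L^{*}/L|$ elements, so $B_{\sigma}$ is bounded and norm-continuous for $|\sigma|<\frac{n}{2}$. The restriction of $B_{0}\alpha$ to $\mathcal{P}_{0}$ is $\alpha$, whence $B_{0}^{*}B_{0}\geq1$. Therefore $B_{-\sigma}^{*}B_{\sigma}$ is invertible for some $\sigma>0$.

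Put $\alpha'(\gamma,t)=t^{-(\kappa+\sigma)/2}c_{g}(\gamma,t)$ on $\mathcal{I}_{0}$, and let $\alpha$ be its restriction to $\mathcal{P}_{0}$. The values of $t$ have bounded denominators, so they are of the form $d^{2}t_{1}$ with $t_{1}$ fixed and $d\in\N_{S}$. By Equation \eqref{Del} we have $\alpha'=O(d^{\varepsilon-\sigma})$, which is square-summable over $\N_{S}$ for $\varepsilon<\sigma$. The relations \eqref{obvious} for $c_{g}$ say that $\alpha'=B_{\sigma}\alpha$, and Equation \eqref{dual} says that $B_{-\sigma}^{*}\alpha'=0$. Hence $\alpha=0$ and $\alpha'=0$.

This proves the lemma for $n\geq4$. For $n=3$ it shows that $c_{g}$ is supported on one square class. By Equation \eqref{Del} the Rankin--Selberg series $\sum|c_{g}(\gamma,t)|^{2}t^{-s}$ then converges for $\Re s>\kappa+\frac{1}{2}$. Its residue at $s=\kappa+1$ is a positive multiple of the squared Petersson norm of $g$, so again $g=0$.
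\end{proof}

\begin{proof}[Proof of Proposition \ref{rel}]
Apply all the linear functionals on $H^{2}(X,E)$ to Equation \eqref{FMeq}. The resulting cusp forms make up a subspace of $\mathcal{S}_{0}$. If $g\in\mathcal{S}_{0}$ is orthogonal to this subspace then $[\omega_{g}]=0$, so $g=0$ by Lemmas \ref{harm} and \ref{inj}. The subspace is therefore all of $\mathcal{S}_{0}$.

Let $\sum c(\iota)H(\iota)$ have trivial class. Then the functional $g\mapsto\sum c(\iota)c_{g}(\iota)$ vanishes on $\mathcal{S}_{0}$. As $\mathcal{S}$ is finite-dimensional, this functional is a finite combination of those defining $\mathcal{S}_{0}$. We subtract this combination from $c$, which does not change the cycle by Equation \eqref{obvious}. We then replace $c(\iota)$ by $\frac{1}{2}\big(c(\iota)+(-1)^{m}c(-\iota)\big)$, which changes neither the cycle nor the functional. Now $c$ has the symmetry required in weight $1-\kappa$ and annihilates all of $\mathcal{S}$. By Serre duality (Theorem 3.1 of \cite{B2}, or Theorem 1.17 of \cite{Bru}), these conditions imply that $\sum c(\gamma,t)q^{-t}e_{\gamma}$ is the principal part of a weakly holomorphic form $f$ of weight $1-\kappa$. Then $\dv f$ is the given cycle.
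\end{proof}

\end{document}
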